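# A short proof of nine enumerations of pattern-avoiding uniquely sorted permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mularczyk proved nine conjectures of Defant that count uniquely sorted permutations avoiding a pattern of length three and a pattern of length four. We derive all nine directly from the definition of the stack-sorting map. A single criterion reduces eight of them to three elementary sums over Dyck words, and the ninth to a substitution of Dyck words into Dyck words. As a by-product, we prove a tenth conjecture of Defant and correct an eleventh.

## 1. The theorem and its history

West's stack-sorting map is defined by $s(\varnothing)=\varnothing$ and $s(LnR)=s(L)s(R)n$, where $n$ is the largest entry. A permutation is *uniquely sorted* if it has exactly one preimage under $s$. Let $u_k(\tau,\tau')$ count the uniquely sorted permutations of length $2k+1$ that avoid the patterns $\tau$ and $\tau'$. In every case below, $u_0=1$.

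**Theorem** (conjectured by Defant [2], proved by Mularczyk [6]). *Let $k\ge1$.*

1. *For each of the pairs $(132,3412)$, $(231,1423)$, $(312,1432)$, $(312,2431)$, $(312,3421)$, we have $u_k=\frac1{2k+1}\binom{3k}{k}$.*
2. *$u_k(231,1432)$ is the little Schröder number $S_k$. This is the number of paths from $(0,0)$ to $(2k,0)$ with steps $(1,1)$, $(1,-1)$, $(2,0)$ that never go below the axis and have no flat step on it.*
3. *$u_k(132,3421)=u_k(132,4312)=\binom{2k-1}{k}$.*
4. *$\sum_{k\ge0}u_k(231,4312)x^k=C(xC(x))$, where $C(x)=\sum_k C_kx^k$ is the Catalan series.*

**Previous proof.** The only earlier proof I know is that of [6], which treats the nine classes one at a time. It relies on:

- the characterization of uniquely sorted permutations by Defant, Engen and Miller [5];
- canonical hook configurations [4] and a lemma on their endpoints [2];
- Prodinger and Selkirk's enumeration of S-Motzkin paths [7];
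- two results on Defant's sliding operators [2, 3];
- part of the proof of [2, Theorem 8.1].

**What is new.** The proof below assumes none of these results. Its only outside tool is Lagrange inversion for the equation $F=1+xF^3$. The simplification comes from a larger family of *good* permutations, which can be built one entry at a time (Lemma 2 and Corollary 3). Hooks are then unnecessary, and five classes, with three different counting sequences, follow from a single encoding.

**Borrowed ideas.** Lemma 1 reformulates the description by full canonical trees in [5, §4], which builds on Bousquet-Mélou [1]. We prove it directly. The idea of reading descents and ascents as path steps is from [2, 6]. The block decomposition in Section 5 and the Schröder paths that result from Section 4 are essentially those of [6].

**Notation.** Permutations are words of distinct numbers, considered up to relative order. The *sum* $\alpha\oplus\beta$ places $\beta$ to the right of and above $\alpha$, while $\alpha\ominus\beta$ places it to the right and below. The decreasing permutation of length $i$ is $\delta_i$. An *ascent top* is an entry larger than the entry immediately before it.

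The *height* of a word in the letters $U,D$ is its number of $U$'s minus its number of $D$'s. The word is *ballot* if every prefix has nonnegative height, and *Dyck* if it is ballot and has height $0$. A *run* is a maximal string of equal consecutive letters.

The *descent word* $w(\pi)$ of a nonempty permutation records, from left to right, **$U$ for each descent and $D$ for each ascent**. Put
$$h(\pi)=1+\text{height of }w(\pi).$$

## 2. Recognizing uniquely sorted permutations

A *tree* will mean a labelled binary tree in which each child is designated left or right and is smaller than its parent. Associate with $LnR$ the tree with root $n$ whose left and right subtrees are the trees of $L$ and $R$. This is a bijection from permutations to trees. By the definition of $s$, the postorder reading (left subtree, right subtree, root) of the tree of $\sigma$ is $s(\sigma)$. So $\pi$ is uniquely sorted if and only if exactly one tree has postorder $\pi$.

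*Scan* a nonempty permutation $\pi$ from left to right, keeping a row of trees.

- An entry that is not an ascent top is added to the end of the row as a one-vertex tree.
- An ascent top becomes the parent of the last two roots in the row, kept in order. The scan fails unless these two roots exist and are both smaller than it.

Call $\pi$ **good** if the scan does not fail. The final row then has $h(\pi)$ trees.

**Lemma 1.** *A nonempty permutation $\pi$ is uniquely sorted if and only if it is good and $h(\pi)=1$.*

*Proof.* In a tree with postorder $\pi$, a vertex with children is read immediately after one of them. Hence only ascent tops can have children. Call the tree *tight* if every ascent top has two children. The scan is the usual reconstruction of a tree from its postorder and the numbers of children. So it ends with a single tree exactly when a tight tree exists, and there is at most one tight tree.

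Suppose that a tight tree exists and that $\pi$ has $m$ ascent tops. That tree has $2m$ edges, and hence so does every tree with postorder $\pi$. Only the $m$ ascent tops can have children, so every such tree is tight. The tree is therefore unique.

Conversely, let $T$ be the only tree with postorder $\pi$. No vertex has exactly one child, since that child could switch sides without changing the postorder. Suppose an ascent top $b$ were a leaf, and let $a<b$ be the entry before it. The subtree rooted at $a$ is read immediately before $b$. Detaching this subtree and hanging it from $b$ would give a second tree with postorder $\pi$. Thus $T$ is tight. ∎

**Lemma 2.** *Let $\alpha$ and $\beta$ be nonempty.*

*(a) A good permutation of length at least $2$ begins with a descent.*

*(b) $\alpha\oplus1$ is good if and only if $\alpha$ is good and $h(\alpha)\ge2$. Moreover, $h(\alpha\oplus1)=h(\alpha)-1$.*

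*(c) Suppose the last entry of $\alpha$ exceeds every entry of $\beta$. Then the concatenation $\alpha\beta$ is good if and only if $\alpha$ and $\beta$ are good. Moreover, $h(\alpha\beta)=h(\alpha)+h(\beta)$.*

*Proof.* Parts (a) and (b), and the formula in (c), are immediate from the definitions. For the rest of (c), once $\alpha$ has been scanned, its last entry is the last root. The scan then proceeds as it would on $\beta$ alone, unless an entry of $\beta$ tries to take that root as a child. In that event the scan of $\alpha\beta$ fails because the root is too large, and the scan of $\beta$ fails because a root is missing. ∎

Apply (b), and apply (c) with $\alpha$ or $\beta$ a single entry. Induction and Lemma 1 give our main tool.

**Corollary 3.** *Build $\pi$ from the permutation $1$ by a sequence of moves, recording*

- *$D$ for appending a new maximum;*
- *$U$ for prepending a new maximum, or for appending an entry smaller than the last entry.*

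*Then $\pi$ is good if and only if the recorded word is ballot, and $h(\pi)$ is $1$ plus the height of that word. In particular, $\pi$ is uniquely sorted if and only if the word is Dyck.* ∎

## 3. Three sums over Dyck words

For a Dyck word, let $r_1,\dots,r_v$ be the lengths of its $U$-runs other than the first. Thus $v$ is its number of valleys $DU$.

**Lemma 4.** *Summing over the Dyck words of length $2k\ge2$, we have*
$$\sum\prod_{t=1}^{v}(r_t+1)=\frac1{2k+1}\binom{3k}k,\qquad \sum 2^v=S_k,\qquad \sum(v+1)=\binom{2k-1}k .$$

*Proof.* Let $F(x)$ be the generating function of the first sum, with constant term $1$. Define $G(x)$ in the same way, but with the first run also contributing its factor. A Dyck word beginning with exactly $r\ge0$ letters $U$ factors uniquely as $U^rDd_1\cdots Dd_r$ with each $d_i$ Dyck. Hence
$$F=\sum_{r\ge0}(xG)^r,\qquad G=\sum_{r\ge0}(r+1)(xG)^r=F^2 .$$
So $F=1+xGF=1+xF^3$, and Lagrange inversion gives $[x^k]F=\frac1k\binom{3k}{k-1}=\frac1{2k+1}\binom{3k}k$.

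For the second sum, choose any set of valleys and replace each by a flat step. This produces every path counted by $S_k$ exactly once.

The third sum counts Dyck words with a marked peak $UD$. Deleting the peak leaves a Dyck word of length $2k-2$ with one of its $2k-1$ gaps marked. The sum is therefore $(2k-1)C_{k-1}=\binom{2k-1}k$. ∎

## 4. Five classes at once

This section treats $(132,3412)$, $(132,3421)$, $(132,4312)$, $(231,1423)$ and $(231,1432)$. Let $\tau\in\{132,231\}$ be the shorter pattern. We use three of the moves allowed in Corollary 3:

- $D$ appends a new maximum.
- $P$ prepends a new maximum.
- $Q$ appends a new minimum if $\tau=132$. If $\tau=231$, it appends an entry whose value is just below that of the last entry.

Moves are performed from left to right. Thus $DQ^i$ sends $\sigma$ to $(\sigma\oplus1)\ominus\delta_i$ if $\tau=132$, and to $\sigma\oplus\delta_{i+1}$ if $\tau=231$.

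A *program* is a concatenation of factors $P$ and $DQ^i$ $(i\ge0)$, applied to the permutation $1$. Different programs have different outputs, because the position of the maximum identifies the last factor, which can then be undone.

**Every good permutation in the five classes is the output of a program.** Let $\pi=LnR$ be such a permutation, of length at least $2$ and with maximum $n$. By Lemma 2, $Ln$ is good, and so are $L$ and $R$ when nonempty. If $L$ is empty, then $\pi$ arises from $R$ by $P$.

Otherwise, avoiding $\tau$ forces
$$\pi=(L\oplus1)\ominus R\quad(\tau=132),\qquad\qquad \pi=L\oplus(1\ominus R)\quad(\tau=231).$$
Suppose $R$ has an ascent. By Lemma 2(a), each of $Ln$ and $R$ contains both $12$ and $21$. In the first case $\pi$ then contains all of $3412$, $3421$, $4312$. In the second it contains both $1423$ and $1432$. This is impossible, so $R$ is decreasing or empty, and $\pi$ arises from $L$ by some $DQ^i$. The claim follows by induction.

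**The outputs that lie in each class.** First let $\tau=231$. The move $P$ can create only patterns that begin with their maximum. Passing from $\sigma$ to $\sigma\oplus\delta_{i+1}$ can create only patterns $\rho\oplus\delta_j$ with $1\le j\le i+1$ and $\rho$ possibly empty. So $231$ and $1423$ never appear, and $1432=1\oplus\delta_3$ appears exactly when some factor $DQ^i$ has $i\ge2$.

Now let $\tau=132$. A pattern created by $P$ begins with its maximum, one created by $D$ ends with its maximum, and one created by $Q$ ends with its minimum. So $132$ and $3412$ never appear, and $12$ first appears at the first $D$. After that $D$:

- $231=12\ominus1$ first appears at the first $Q$, and $3421=231\ominus1$ at the second;
- $312=1\ominus12$ first appears at the first $P$, and $4312=1\ominus312$ at the second.

**Counting.** By Corollary 3, an output is uniquely sorted exactly when replacing $P$ and $Q$ by $U$ turns its program into a Dyck word. To obtain all programs giving a fixed Dyck word, write its first $U$-run using $P$'s, and write each later run $U^r$ as $Q^iP^j$ with $i+j=r$. The conditions just found become the following.

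| Class | Condition on the later runs | Programs per Dyck word |
|---|---|---|
| $(132,3412)$, $(231,1423)$ | none | $\prod_t(r_t+1)$ |
| $(231,1432)$ | at most one $Q$ in each | $2^v$ |
| $(132,3421)$ | at most one $Q$ in total | $v+1$ |
| $(132,4312)$ | at most one $P$ in total | $v+1$ |

Lemma 4 now gives all five enumerations.

## 5. The three classes avoiding 312

**Lemma 5.** *(a) A nonempty $312$-avoiding permutation is good if and only if its descent word is ballot. It is uniquely sorted if and only if that word is Dyck.*

*(b) For $\tau\in\{132,231\}$, each word in $U,D$ is the descent word of exactly one nonempty permutation avoiding $312$ and $\tau$.*

*Proof.* Build the permutation from left to right. To avoid $312$, each ascent top must be a new maximum. So (a) follows from Corollary 3.

In (b), the lower entry of each descent must be placed as in the move $Q$, since otherwise the descent and an earlier entry form $\tau$. Conversely, the moves $D$ and $Q$ create neither pattern. For $\tau=132$, this is because neither pattern ends with its maximum or minimum. For $\tau=231$, it is because these moves produce only sums of decreasing permutations. ∎

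Fix a nonempty Dyck word $w$. We show that each of the three classes has exactly $\prod(r+1)$ members with descent word $w$, where $r$ ranges over the lengths of the $D$-runs of $w$ other than the last. By Lemma 5(a) and the mirror image of the first sum in Lemma 4, this completes part 1 of the Theorem.

**The class $(312,1432)$.** Build the permutation from left to right. A letter $D$ forces a new maximum, which creates neither pattern.

Consider a letter $U$ immediately preceded by exactly $r\ge0$ consecutive $D$'s, and let $x$ be the entry to be appended. Making $x$ a new minimum creates neither pattern. For any other choice, there are earlier entries both below and above $x$. Then $x$ completes no $312$ exactly when all the entries below it precede all those above it. Given this, it completes no $1432$ exactly when the entries above it increase. Together, these conditions say that the entries above $x$ are the last $j$ entries, for some $1\le j\le r$. Each such $j$ is possible, since the last $r$ entries were new maxima. So there are $r+1$ choices in all, as required.

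**The classes $(312,2431)$ and $(312,3421)$.** The longer pattern is $\tau\ominus1$ with $\tau\in\{132,231\}$. A $312$-avoiding permutation is uniquely a sum of *blocks* $\lambda\ominus1$, with $\lambda$ possibly empty: cut after the minimum and repeat.

Neither $312$ nor $\tau\ominus1$ is a sum of two nonempty permutations, so any occurrence lies inside one block. A sum of blocks therefore belongs to the class exactly when every $\lambda$ avoids $312$ and $\tau$. By Lemma 5(b), taking descent words is a bijection from the allowed blocks to the words that are empty or end in $U$.

Consecutive blocks are separated by an ascent. So a member with descent word $w$ amounts to a choice of separating $D$'s in $w$ such that every remaining piece is empty or ends in $U$. This means that the separators form an initial segment of each $D$-run and include all of the last run. Every other run $D^r$ thus offers $r+1$ choices, as required.

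## 6. The class (231, 4312)

A $231$-avoiding permutation is uniquely a sum of blocks $1\ominus\lambda$: cut before the maximum and repeat. As above, such a sum avoids $231$ and $4312=1\ominus312$ exactly when every $\lambda$ avoids $231$ and $312$. By Lemma 5(b), the nonempty members $\pi$ of the class correspond to the sequences $(b_0,\dots,b_m)$ of words that are empty or begin with $U$, and
$$w(\pi)=b_0\,D\,b_1\,D\cdots D\,b_m .$$

Adding a block means appending a new maximum and then appending $\lambda$ below it. By Lemma 2(b), (c) and Lemma 5(a), $\pi$ is good exactly when both of the following hold:

1. each $b_i$ is empty, or is $U$ followed by a ballot word;
2. each of the $m$ displayed $D$'s ends at nonnegative height.

The words in condition 1 are exactly the products $Ud_1Ud_2\cdots Ud_j$ with $j\ge0$ and each $d_t$ Dyck. This factorization is unique, since the $t$-th displayed $U$ is the last step from height $t-1$ to height $t$.

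Delete all these Dyck factors from $w(\pi)$. This changes neither the heights of the displayed $D$'s nor the final height. Thus, given condition 1, $\pi$ is uniquely sorted exactly when the remaining word $U^{j_0}DU^{j_1}D\cdots DU^{j_m}$ is Dyck.

The uniquely sorted members of length $2k+1$ therefore correspond to Dyck words with a further Dyck word attached to each $U$, of total length $2k$. Their generating function is $C(xC(x))$. **This completes the proof of the Theorem.** ∎

## 7. A by-product: the pattern 1243

This section is not needed for the Theorem. Two of the conjectures of [2] left open in [6] concern $1243$, and I know of no earlier resolution of either.

**Proposition.** *For $k\ge1$,*
$$u_k(231,1243)=\binom{2k-1}k,\qquad u_k(312,1243)=(k+2)C_k-C_{k+1}.$$

The first formula is as conjectured. The second sequence begins $1,3,11,42,162,627,2431$. The conjectured sequence, OEIS A122368, has the same first six terms but seventh term $2430$, so that conjecture is false.

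*Proof.* Let $\tau\in\{231,312\}$. Let the move $U$ send $\sigma$ to $1\ominus\sigma$ if $\tau=231$, and to $\sigma\ominus1$ if $\tau=312$. Neither $U$ nor $D$ creates $\tau$ or $1243$. Write $[y]$ for the result of applying a word $y$ of these moves to $1$. By Lemma 5(b), and by taking inverses when $\tau=231$, the permutations $[y]$ list each nonempty permutation avoiding $\tau$ and $132$ once.

Take a member of the class and undo moves for as long as possible. At each stage at most one move can be undone. What remains is either $1$ or $\alpha\oplus\beta$, where $\alpha$ is nonempty and $\beta$ is a single block of length at least $2$. Since $\beta$ contains $21$, this sum avoids $1243$ exactly when $\alpha$ is decreasing and $\beta$ avoids $132$. So each member is uniquely of one of two types:

- $[y]$;
- the result of applying a word $z$ to $\delta_{j+1}\oplus[yU]$, where $j\ge0$.

By Corollary 3, the first type contributes $C_k$.

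For $\tau=312$, the second type has descent word $U^jDyUz$. By Lemma 5(a), it contributes the Dyck words of length $2k$ with a marked $U$ outside the first run. If $r$ is the length of that run, the two types together contribute $\sum(k+1-r)$. Inserting $UD$ in one of the $r+1$ gaps of the first run produces each Dyck word of length $2k+2$ once, so $\sum(r+1)=C_{k+1}$. The total is $(k+2)C_k-C_{k+1}$.

For $\tau=231$, Lemma 2 and Corollary 3 show that $\delta_{j+1}\oplus[yU]$ is good exactly when $j\ge1$ and $y$ is ballot. Its value of $h$ is $1$ plus the height of $yU^j$. So the second type contributes the triples $(y,j,z)$ with $j\ge1$ for which $yU^jz$ is a Dyck word of length $2k-2$.

The map $(y,j,z)\mapsto zDy$ is a bijection from these triples to the words with $k$ letters $D$ and at most $k-2$ letters $U$. Its inverse cuts at the step that first reaches the minimum height. There are $\sum_{i=0}^{k-2}\binom{k+i}k=\binom{2k-1}{k+1}$ such words, and $C_k+\binom{2k-1}{k+1}=\binom{2k-1}k$. ∎
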